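\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{thm*}{Main Theorem}
\newtheorem*{thm**}{Finite Generation Property}
\numberwithin{equation}{section}

\newcommand{\CnZn}{[\mathbb{C}^n/\mathbb{Z}_n]}
\newcommand{\KP}{K\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title[Crepant resolution correspondence by a Gaussian integral]{Crepant resolution correspondence for $\CnZn$:\\ a proof by one Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the higher genus crepant resolution correspondence of Genlik and Tseng between $\KP^{n-1}$ and $\CnZn$, for all $n\geq 3$ and all insertions. We also prove the finite generation property on which its statement rests.

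The proof uses one formal Gaussian integral depending on a parameter. Its Hessian determinant is constant, so its coefficients are polynomials in the parameter. At the parameter values belonging to the torus fixed points of the two targets, it splits into a product of Stirling series, and these are the quantum Riemann--Roch factors. The integral therefore computes both $R$-matrices, and no analytic continuation is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of Genlik and Tseng \cite{gt2}, which compares the Gromov--Witten theories of $\CnZn$ and its crepant resolution in every genus.

\subsection{Basic set-up}
Fix $n\geq 3$ and put $\zeta=e^{2\pi\sqrt{-1}/n}$. Let
$$\X=\CnZn,\qquad Y=\KP^{n-1},$$
where the generator of $\mathbb{Z}_n$ acts by the scalar $\zeta$, and $\KP^{n-1}$ is the total space of $\mathcal{O}_{\mathbb{P}^{n-1}}(-n)$. The torus $(\C^*)^n$ acts on both spaces.

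On $\X$ the torus weights are $\lambda_0,\ldots,\lambda_{n-1}$. The units $\phi_0,\ldots,\phi_{n-1}$ of the components of the inertia stack form a basis of the equivariant orbifold cohomology. On $Y$ there are $n$ fixed points $p_0,\ldots,p_{n-1}$. The hyperplane class $H$ restricts to $\chi_j$ at $p_j$, and the tangent weights there are
\begin{equation}\label{eqn:weights}
-n\chi_j\quad\text{and}\quad \chi_j-\chi_i\quad (i\neq j).
\end{equation}
The classes $1,H,\ldots,H^{n-1}$ form a basis of the equivariant cohomology. As in \cite{gt2}, the parameters are specialized throughout to
\begin{equation}\label{eqn:specialization}
\chi_i=\zeta^i,\qquad
\lambda_i=\begin{cases}\zeta^ie^{\pi\sqrt{-1}/n}&\text{for $n$ even,}\\ \zeta^i&\text{for $n$ odd.}\end{cases}
\end{equation}
For $2g-2+m>0$ and $0\leq c_1,\ldots,c_m\leq n-1$, the potentials to be compared are
\begin{align*}
\mathcal{F}^{\X}_{g,m}(\phi_{c_1},\ldots,\phi_{c_m})&=\sum_{d\geq0}\frac{\Theta^d}{d!}\langle\phi_{c_1},\ldots,\phi_{c_m},\phi_1,\ldots,\phi_1\rangle^{\X}_{g,m+d},\\
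\mathcal{F}^{Y}_{g,m}(H^{c_1},\ldots,H^{c_m})&=\sum_{d\geq0}Q^d\langle H^{c_1},\ldots,H^{c_m}\rangle^{Y}_{g,m,d}.
\end{align*}

\subsection{Results}
Both $\X$ and $Y$ resolve the singularity $\C^n/\mathbb{Z}_n$ crepantly, so their Gromov--Witten theories are expected to determine each other \cite{bg,cr}. Genus $0$ is covered by \cite{cij}. In higher genus, the case $n=3$ is due to Lho--Pandharipande \cite{lp} and, in another formulation, to Coates--Iritani \cite{ci}. Lho \cite{lho} studied $n=5$, and Genlik--Tseng \cite{gt1,gt2} settled all $n\geq3$. The recent preprint \cite{tr} treats toric Calabi--Yau $3$-orbifolds, and so meets the present setting only at $n=3$.

Genlik and Tseng attach to each of the two targets a polynomial ring
$$\F=\C[L^{\pm1}][\mathfrak{S}_n][\mathfrak{C}_n],$$
whose variables stand for explicit series. For each $\rho$ with $\rho^n=-1$ they define an isomorphism $\Upsilon:\F_Y\to\F_\X$ which rescales the variables. The definitions are recalled in Sections \ref{sec:rings} and \ref{sec:iden}. We prove their two results.

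\begin{thm**}[=Corollary \ref{cor:finite}]
The potentials $\mathcal{F}^Y_{g,m}$ and $\mathcal{F}^\X_{g,m}$ lie in $\F_Y$ and $\F_\X$, respectively.
\end{thm**}

As in \cite{lp,gt2}, this means that each potential has a specified lift to the polynomial ring, which evaluates to the given series. We use the lifting procedure of \cite{gt2}. The next identity holds between the lifts, and hence also between series.

\begin{thm*}[=Theorem \ref{thm:main}]
Let $n\geq3$, $\rho^n=-1$ and $2g-2+m>0$. Then, for all $c_1,\ldots,c_m$,
$$\mathcal{F}^{\X}_{g,m}(\phi_{c_1},\ldots,\phi_{c_m})=(-1)^{1-g}\rho^{3g-3+m}\,\Upsilon\left(\mathcal{F}^{Y}_{g,m}(H^{c_1},\ldots,H^{c_m})\right).$$
\end{thm*}

Following \cite{lp,gt2}, we use the Givental--Teleman classification to reduce the theorem to a statement about one row of the $R$-matrix. Two difficulties remain. The row has to be polynomial in $L$, and its constants of integration, which are fixed at different points for $\X$ and $Y$, have to agree. In \cite{gt1,gt2}, the first is handled by adapting the analysis of hypergeometric series of Zagier--Zinger \cite{zz}. The second is handled by the method of the appendix to \cite{lp} by Coates and Iritani. An oscillatory integral is matched with the asymptotics of the $I$-function through \cite[Proposition 6.9]{ccit2}, and is then continued analytically to the orbifold point.

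We remove both difficulties with one observation. Put $h(y)=e^y-1-y$ and consider
\begin{equation}\label{eqn:phase}
f=\sum_{i=0}^{n-1}(u-\chi_i)\,h(y_i)-nu\,h(\bar y),\qquad \bar y=\frac{y_0+\cdots+y_{n-1}}{n}.
\end{equation}
The Hessian determinant of $f$ at $y=0$ is $-1$ for \emph{every} $u$. Hence the formal Gaussian expansion of $\int e^{f/z}dy$ has coefficients in $\C[u]$, and any value of $u$ can be substituted directly into $f$. At $u=\chi_j$ and at $u=0$, one of the $n+1$ summands of $f$ vanishes and the variables separate. The surviving coefficients are the tangent weights of $Y$ at $p_j$ in the first case, and those of $\X$, multiplied by $\rho$, in the second. This is the required agreement of constants.

The results we quote are the genus $0$ mirror theorem, the Givental--Teleman formula with its quantum Riemann--Roch normalization, and Stirling's series. All three are also used in \cite{gt2}, and none of them relates $\X$ to $Y$. No result of \cite{gt1,gt2,zz,ccit2} is assumed.

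Several ingredients have earlier sources. The function (\ref{eqn:phase}) is Givental's equivariant mirror, centered at a critical point, and the value $-1$ of its Hessian determinant is computed in \cite[Section 6]{gt2}. Finding the limit of an $R$-matrix from Gamma integrals goes back to Givental \cite{g2}; see \cite[Appendix A]{janda} for projective spaces. The splitting at the orbifold point appears in \cite[Appendix]{lp}, \cite{gt2} and \cite{bs}. Wang \cite{wang} uses Feynman expansions for the $R$-matrix of local $\mathbb{P}^1\times\mathbb{P}^1$. The contribution here is to define the expansion over the whole $u$-line, including the points where the critical point leaves the mirror torus, and to deduce polynomiality and both normalizations from this.

\subsection{Outline}
Section \ref{sec:GW} develops the genus $0$ theory and the flatness equations for both targets together. Section \ref{sec:ring} introduces the rings $\F$. In Section \ref{sec:comparison} we deduce the two results above from Proposition \ref{prop:key}, which concerns a single power series. That proposition is proved in Section \ref{sec:gauss}, which is independent of Gromov--Witten theory.

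\subsection{Notation}
A statement with no label $\X$ or $Y$ applies to each target, with the following meanings.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 & b_i & \epsilon & \D & L\\ \hline
Y & H^i & -1 & q\,d/dq & (1-(-n)^nq)^{-1/n}\\
\X & \phi_i & 1 & x\,d/dx & x\,(1-(-x/n)^n)^{-1/n}
\end{array}
$$
The \emph{origin} is the point $q=0$ or $x=0$. The index of $b_i$ is read modulo $n$. By (\ref{eqn:specialization}) we have $H^n=1$ and $\prod_i\lambda_i=1$. So the classical product is $b_ib_k=b_{i+k}$, and the pairing $\eta(b_i,b_k)$ equals $\epsilon/n$ if $n$ divides $i+k$, and $0$ otherwise. With $B_{2k}$ the Bernoulli numbers, we set
$$G(z)=\exp\Big(-\sum_{k\geq1}\frac{B_{2k}}{2k(2k-1)}z^{2k-1}\Big),\qquad\text{so that}\quad G(z)G(-z)=1.$$

\section{Gromov--Witten theories of \texorpdfstring{$\CnZn$ and $\KP^{n-1}$}{the two targets}}\label{sec:GW}

\subsection{The \texorpdfstring{$I$}{I}-functions}
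The two $I$-functions are
\begin{align*}
I^Y&=q^{H/z}\sum_{d\geq0}(-1)^{nd}q^d\,\frac{\prod_{k=0}^{nd-1}(nH+kz)}{\prod_{k=1}^d\big((H+kz)^n-H^n\big)},\\
I^\X&=\sum_{k\geq0}\frac{x^k}{z^kk!}\prod_{\substack{0\leq a<k/n\\ a-k/n\in\mathbb{Z}}}\big(1+(-az)^n\big)\,\phi_k.
\end{align*}
Each has an expansion $I=\sum_{k\geq0}I_kz^{-k}b_k$ with scalar coefficients and $I_0=1$. Moreover $I_1^Y=\log q+O(q)$ and $I_1^\X=x+O(x^2)$. The ratios of terms give the Picard--Fuchs equation $\mathcal{P}I=z^{-n}I$, where
\begin{equation}\label{eqn:PF}
\mathcal{P}^Y=\D^n-(-n)^nq\prod_{k=0}^{n-1}\Big(\D+\frac kn\Big),\qquad
\mathcal{P}^\X=x^{-n}\prod_{k=0}^{n-1}(\D-k)-\Big(-\frac{\D}{n}\Big)^n.
\end{equation}
In both cases the coefficient of $\D^n$ is $L^{-n}$.

All potentials are regarded as series in $q$ or $x$ through the mirror maps $\log Q=I_1^Y$ and $\Theta=I_1^\X$. Let $\bullet$ be the quantum product defined by $\mathcal{F}_{0,3}$, and put $\xi=(\D I_1)b_1$. The genus $0$ two-point descendants define the usual operator $S=\mathrm{Id}+O(1/z)$, which for $Y$ includes the factor $Q^{H/z}$. It satisfies
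\begin{equation}\label{eqn:S}
z\D\,S(b_i)=S(\xi\bullet b_i),\qquad S(1)=I.
\end{equation}
The first identity is the quantum differential equation. The second is the mirror theorem \cite{g0,ccit}.

\subsection{Genus \texorpdfstring{$0$}{0} invariants}
Starting from $I^{(0)}=I$, define scalar series $C_1,\ldots,C_n$ by
$$C_ib_i=\big(z\D I^{(i-1)}\big)\big|_{z=\infty},\qquad I^{(i)}=C_i^{-1}z\D I^{(i-1)}.$$
These are the series $C_i$ of \cite{gt1,gt2}. In particular $\xi=C_1b_1$.

\begin{lem}\label{lem:C}
The $C_i$ are well defined, and $C_i/L$ is a power series with constant term $1$. Moreover,
\begin{enumerate}
\item $\xi\bullet b_{i-1}=C_ib_i$,
\item $C_i=C_{n+1-i}$,
\item $\mathcal{P}=C_n^{-1}\D\cdots C_1^{-1}\D$, and $C_1\cdots C_n=L^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $I^{(i-1)}=S(b_{i-1})$, and that its $z^{-k}$-coefficient is a multiple of $b_{i-1+k}$ for all $k$. This holds for $i=1$. By (\ref{eqn:S}),
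$$S(\xi\bullet b_{i-1})=z\D I^{(i-1)}=C_ib_i+O(1/z),$$
which gives (1). At the origin $b_1\bullet b_{i-1}=b_i$, so $C_i/C_1$ is a power series with constant term $1$. The same is true of $C_1/L$. Dividing by $C_i$ gives $I^{(i)}=S(b_i)$ and continues the induction.

Part (2) is the identity $\eta(\xi\bullet b_{i-1},b_{n-i})=\eta(b_{i-1},\xi\bullet b_{n-i})$.

For (3), the operator $\mathcal{P}_i=C_i^{-1}\D\cdots C_1^{-1}\D$ has order $i$ and sends $I$ to $z^{-i}S(b_i)$. Write $\mathcal{P}=\sum_{i=0}^n\alpha_i\mathcal{P}_i$, with $\alpha_i$ independent of $z$. Applying $S^{-1}$ to the Picard--Fuchs equation gives $\sum_i\alpha_iz^{-i}b_i=z^{-n}b_0$. Hence $\mathcal{P}=\mathcal{P}_n$. The product formula follows by comparing leading coefficients.
\end{proof}

\subsection{Frobenius structures}
For $0\leq i\leq n$ put $\kappa_i=L^i/(C_1\cdots C_i)$ and $\tilde b_i=b_i/\kappa_i$. Lemma \ref{lem:C} gives
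\begin{equation}\label{eqn:kappa}
\kappa_0=\kappa_n=1,\qquad \kappa_i=\kappa_{n-i}^{-1}=\prod_{k=1}^{n-i}\frac{C_k}{L}\quad(1\leq i\leq n-1).
\end{equation}
It also gives $\xi=L\tilde b_1$ and $\tilde b_1\bullet\tilde b_i=\tilde b_{i+1}$, with indices modulo $n$. So the quantum product is semisimple, with idempotents
$$e_j=\frac1n\sum_{i=0}^{n-1}\zeta^{-ij}\tilde b_i,\qquad \xi\bullet e_j=\zeta^jLe_j,\qquad \eta(e_j,e_j)=\nu:=\frac{\epsilon}{n^2}.$$
For $Y$ at the origin, $e_j$ is the idempotent supported at $p_j$. The inverse of the pairing is
\begin{equation}\label{eqn:etainv}
\eta^{-1}=\frac1\nu\sum_je_j\otimes e_j=\frac{1}{n\nu}\sum_i\tilde b_i\otimes\tilde b_{-i}.
\end{equation}
The associated topological field theory is $\omega_{g,m}=\nu^{1-g}\sum_j(e_j^\vee)^{\otimes m}$, where $\{e_j^\vee\}$ is the basis of linear forms dual to $\{e_j\}$.

\subsection{\texorpdfstring{$R$}{R}-matrices and quantum Riemann--Roch}
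We use the Givental--Teleman formula \cite{g1,g2,t}, in the conventions of \cite[Section 2]{ppz}. Its normalization at the origin is given by the quantum Riemann--Roch theorem \cite{cg,tseng}. For the combined statement for toric orbifolds, see \cite[Section 6]{bcr} and \cite[Sections 5 and 6]{zong}. For our two targets it reads as follows.

\begin{thm}[Givental, Teleman, Tseng]\label{thm:GT}
There is a matrix $R(z)=\mathrm{Id}+O(z)$ of power series in $z$ and $q$ (respectively $x$), with $R(z)^*R(-z)=\mathrm{Id}$, which has the following properties.
\begin{enumerate}
\item For classes $\gamma_1,\ldots,\gamma_m$,
$$\mathcal{F}_{g,m}(\gamma_1,\ldots,\gamma_m)=\sum_{\Gamma}\sum_{(k_v)}\frac{1}{|\mathrm{Aut}\,\Gamma|\prod_vk_v!}\int_{\prod_v\overline{M}_{g(v),\mathrm{val}(v)+k_v}}\mathrm{Cont}_{\Gamma,(k_v)}.$$
Here $\Gamma$ runs over stable graphs of genus $g$ with $m$ legs, and each vertex $v$ carries $k_v\geq0$ extra markings. The integrand is the contraction of $\omega$ at the vertices with $R(\psi)^{-1}\gamma_a$ at the $a$-th leg, $\psi(1-R(\psi)^{-1}1)$ at each extra marking, and
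$$\frac{\eta^{-1}-\big(R(\psi)^{-1}\otimes R(\psi')^{-1}\big)\eta^{-1}}{\psi+\psi'}$$
at each edge.
\item With $\D$ acting on coordinates in the basis $\{b_i\}$,
$$(z\D+\zeta^jL)\big(R(z)e_j\big)=\xi\bullet R(z)e_j.$$
\item At the origin,
$$R^Y(z)e_j=\prod_wG(z/w)\,e_j,\qquad R^\X(z)\phi_0=\prod_iG(z/\lambda_i)\,\phi_0,$$
where $w$ runs over the weights (\ref{eqn:weights}).
\end{enumerate}
\end{thm}

Part (2) is the flatness equation in the direction $\xi$, combined for $Y$ with the divisor equation. It is usually written for normalized idempotents, which here are constant multiples of the $e_j$.

Define $P_{ij}(z)=\sum_{k\geq0}P_{ij}^kz^k=\nu^{-1}\eta(\tilde b_i,R(z)e_j)$. Then $P^0_{ij}=\zeta^{ij}$ and
\begin{equation}\label{eqn:Rinv}
R(z)^{-1}\tilde b_i=\sum_jP_{ij}(-z)e_j.
\end{equation}
Taking $i=0$ and using part (3), we find
\begin{equation}\label{eqn:initial}
P_{0j}^Y\big|_{q=0}=G\Big(\frac{z}{-n\chi_j}\Big)\prod_{i\neq j}G\Big(\frac{z}{\chi_j-\chi_i}\Big),\qquad
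P_{0j}^\X\big|_{x=0}=\prod_iG\Big(\frac z{\lambda_i}\Big).
\end{equation}
Pairing part (2) with $b_i=\kappa_i\tilde b_i$ gives
\begin{equation}\label{eqn:flat}
(z\D+\zeta^jL)(\kappa_iP_{ij})=C_{i+1}\kappa_{i+1}P_{i+1,j}\qquad(0\leq i\leq n-1).
\end{equation}

\begin{lem}\label{lem:PFrow}
Let $\mathcal{P}^{(j)}$ be obtained from $\mathcal{P}$ by substituting $\D+\zeta^jL/z$ for $\D$. Then $\mathcal{P}^{(j)}P_{0j}=z^{-n}P_{0j}$.
\end{lem}

\begin{proof}
The substitution preserves commutators with functions, so it respects products of operators. Now compose the $n$ equations (\ref{eqn:flat}), and use Lemma \ref{lem:C}(3) and $P_{nj}=P_{0j}$.
\end{proof}

\section{Rings of functions}\label{sec:ring}

\subsection{Preparations}
Put $r=\lfloor(n-1)/2\rfloor$ and
$$A_i=\frac{\D\kappa_i}{L\kappa_i}=\frac1L\Big(i\frac{\D L}{L}-\sum_{k=1}^i\frac{\D C_k}{C_k}\Big).$$
By (\ref{eqn:kappa}),
\begin{equation}\label{eqn:Asym}
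A_0=0,\qquad A_{n-i}=-A_i,
\end{equation}
so each $A_i$ is zero or one of $\pm A_1,\ldots,\pm A_r$. Since $C_{i+1}\kappa_{i+1}=L\kappa_i$, equation (\ref{eqn:flat}) becomes
\begin{equation}\label{eqn:rec}
P_{i+1,j}=\big(\zeta^j+zL^{-1}\D+zA_i\big)P_{ij}.
\end{equation}

\begin{lem}\label{lem:riccati}
We have
\begin{equation}\label{eqn:riccati}
n\D P^1_{00}+\sum_{i=1}^r\big((n-2i)\D A_i-LA_i^2\big)=0.
\end{equation}
\end{lem}

\begin{proof}
Compose (\ref{eqn:rec}) for $j=0$ and $i=0,\ldots,n-1$. The $z^2$-coefficient of $P_{n0}-P_{00}=0$ is
$$\sum_{i=0}^{n-1}(L^{-1}\D+A_i)P^1_{00}+\sum_{0\leq i<k\leq n-1}(L^{-1}\D A_i+A_kA_i).$$
By (\ref{eqn:Asym}) we have $\sum_iA_i=0$, and hence $\sum_{i<k}A_kA_i=-\sum_{i=1}^rA_i^2$. Likewise $\sum_{i<k}\D A_i=\sum_{i=1}^r(n-2i)\D A_i$.
\end{proof}

\subsection{Descriptions of the rings}\label{sec:rings}
Consider the sets of symbols
$$\mathfrak{S}_n=\{\D^kA_i:\ 1\leq i<r,\ 0\leq k\leq n-2-i\}\cup\{A_r\},\qquad \mathfrak{C}_n=\{C_1,\ldots,C_{n-1}\}.$$
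Let $\F=\C[L^{\pm1}][\mathfrak{S}_n][\mathfrak{C}_n]$ be the free polynomial ring on them.\footnote{For odd $n$, the list printed in \cite{gt2} allows two more derivatives of $A_{r-1}$. They do not occur in the lifts. Adjoining them, or identifying $C_i$ with $C_{n+1-i}$, affects neither the statements nor the proofs.} An element of $\F$ is a \emph{lift} of the series obtained by evaluating its symbols.

We also need the larger free ring
$$\mathbb{A}=\C[L^{\pm1}][A_r][\D^kA_i:\ 1\leq i<r,\ k\geq0].$$
Let $\mathbb{A}_s$ be the $\C[L^{\pm1}]$-subalgebra generated by those variables $\D^kA_i$, including $A_r=\D^0A_r$, for which $i+k\leq s$. Since $r\leq n-2$, we have $\mathbb{A}_{n-2}=\C[L^{\pm1}][\mathfrak{S}_n]$. By (\ref{eqn:Asym}), we may regard $A_i$ as an element of $\mathbb{A}_i$ for every $0\leq i\leq n-1$.

\section{Comparison of cohomological field theories}\label{sec:comparison}

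\subsection{Identifications}\label{sec:iden}
Fix $\rho$ with $\rho^n=-1$. The isomorphism $\Upsilon:\F_Y\to\F_\X$ of \cite[Section 5.1.1]{gt2} is given by
$$L\mapsto-\frac\rho nL,\qquad C_i\mapsto-\frac\rho nC_i,\qquad \D^kA_i\mapsto\frac1\rho\Big(-\frac1n\Big)^k\D^kA_i.$$
To absorb the constants, we set
$$(\ell,\ \dd,\ a_i,\ \hbar)=\begin{cases}(L,\ \D,\ A_i,\ z)&\text{for }Y,\\ (-\rho L/n,\ -\D/n,\ A_i/\rho,\ \rho z)&\text{for }\X.\end{cases}$$
Then $\Upsilon$ sends each of $\ell$, $\dd^ka_i$ and $C_i/L$ to the element with the same name.

Write $q=x^{-n}$ in the case of $\X$. For both targets we then have $\dd=q\,d/dq$ and $(-n)^nq=1-\ell^{-n}$, so that
\begin{equation}\label{eqn:dl}
\dd\ell=\frac1n\ell(\ell^n-1).
\end{equation}
By (\ref{eqn:PF}) and $\rho^n=-1$, we also have, for both targets,
\begin{equation}\label{eqn:PFcommon}
z^n\mathcal{P}=\hbar^n\Big(\dd^n-(1-\ell^{-n})\prod_{k=0}^{n-1}\Big(\dd+\frac kn\Big)\Big).
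\end{equation}
Finally, (\ref{eqn:specialization}) gives $(-\rho\lambda_i)^n=1$ for either parity of $n$. Thus
\begin{equation}\label{eqn:lambda}
\{\rho\lambda_0,\ldots,\rho\lambda_{n-1}\}=\{-\chi_0,\ldots,-\chi_{n-1}\}.
\end{equation}

\subsection{\texorpdfstring{$R$}{R}-matrices}
The following proposition is proved in Section \ref{sec:gauss}.

\begin{prop}\label{prop:key}
Let $\dd=\frac1nu(u^n-1)\frac{d}{du}$ and $\theta=z\dd+u$. There is a series $\Phi(u,z)=1+\sum_{k\geq1}\Phi_k(u)z^k$, with all $\Phi_k\in\C[u]$, such that
\begin{gather}
u^n(\theta^n-1)\Phi=(u^n-1)\prod_{k=0}^{n-1}\Big(\theta+\frac{kz}{n}\Big)\Phi,\label{eqn:keyODE}\\
\Phi(\chi_j,z)=G\Big(\frac{z}{-n\chi_j}\Big)\prod_{i\neq j}G\Big(\frac{z}{\chi_j-\chi_i}\Big),\qquad
\Phi(0,z)=\prod_iG\Big(\frac{z}{-\chi_i}\Big).\label{eqn:keyvalues}
\end{gather}
\end{prop}

\begin{cor}\label{cor:row}
For both targets, $P_{0j}(z)=\Phi(\zeta^j\ell,\hbar)$. In particular $P_{0j}^k\in\C[L]$.
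\end{cor}

\begin{proof}
Put $u=\zeta^j\ell$. By (\ref{eqn:dl}), the two meanings of $\dd$ agree. The substitution in Lemma \ref{lem:PFrow} replaces $\hbar\dd$ by $\theta=\hbar\dd+u$. So by (\ref{eqn:PFcommon}) and (\ref{eqn:keyODE}), both $P_{0j}(z)$ and $\Phi(u,\hbar)$ are annihilated by
$$u^n(\theta^n-1)-(u^n-1)\prod_{k=0}^{n-1}\Big(\theta+\frac{k\hbar}n\Big)=\theta^n-u^n-\frac{n-1}2\hbar(u^n-1)u^{n-1}+O(\hbar^2).$$
Since $\theta^n=u^n+\hbar\big(nu^{n-1}\dd+\binom n2u^{n-2}(\dd u)\big)+O(\hbar^2)$, this operator equals $n\hbar u^{n-1}\dd+O(\hbar^2)$. If the two series were different, the lowest nonzero $\hbar$-coefficient of their difference would therefore be a constant.

At the origin, $u=\chi_j$ for $Y$ and $u=0$ for $\X$. There the two series agree, by (\ref{eqn:initial}), (\ref{eqn:lambda}) and (\ref{eqn:keyvalues}). Hence they are equal.
\end{proof}

We now lift the remaining rows, by the procedure of \cite[Section 4.3]{gt2}. The series $\D L$ and $P^k_{0j}$ are polynomials in $L$, in a unique way because $L$ is not constant. Make $\D$ a derivation of $\mathbb{A}$ by using this polynomial for $\D L$, setting $\D(\D^kA_i)=\D^{k+1}A_i$ for $i<r$, and solving (\ref{eqn:riccati}) for $\D A_r$. This derivation commutes with evaluation. Starting from $P_{0j}$, the recursion (\ref{eqn:rec}) for $i=0,\ldots,n-2$ then defines lifts of all $P^k_{ij}$ to $\mathbb{A}$. We denote them by the same symbols.

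\begin{lem}\label{lem:match}
The lifts $P_{ij}^k$ lie in $\C[L^{\pm1}][\mathfrak{S}_n]$, and $P_{ij}^{k,\X}=\rho^k\,\Upsilon(P_{ij}^{k,Y})$.
\end{lem}

\begin{proof}
By (\ref{eqn:riccati}) we have $\D A_r\in\mathbb{A}_r$, so $\D\mathbb{A}_s\subset\mathbb{A}_{s+1}$ for all $s$. As $A_0=0$, both $P^k_{0j}$ and $P^k_{1j}$ lie in $\mathbb{A}_0=\C[L^{\pm1}]$. Induction with (\ref{eqn:rec}) gives $P^k_{ij}\in\mathbb{A}_{i-1}\subset\mathbb{A}_{n-2}$ for $1\leq i\leq n-1$.

In the rescaled variables, the rules defining the lifts are (\ref{eqn:dl}), the relations $a_0=0$ and $a_{n-i}=-a_i$, and
\begin{gather*}
n\,\dd\Phi_1(\ell)+\sum_{i=1}^r\big((n-2i)\dd a_i-\ell a_i^2\big)=0,\\
P_{0j}=\Phi(\zeta^j\ell,\hbar),\qquad P_{i+1,j}=\big(\zeta^j+\hbar\ell^{-1}\dd+\hbar a_i\big)P_{ij}.
\end{gather*}
These do not depend on the target. So $\Upsilon$ matches the coefficients of $\hbar^k$. The claim follows because $\hbar=z$ for $Y$ and $\hbar=\rho z$ for $\X$.
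\end{proof}

\subsection{Formula for the potentials}

\begin{prop}\label{prop:graph}
Give $P^k_{ij}$ degree $k$. For each $g$ and $c=(c_1,\ldots,c_m)$ with $2g-2+m>0$ there is a homogeneous polynomial $\mathcal{G}_{g,c}$ of degree $3g-3+m$ in the $P_{ij}^k$, $k\geq1$, which is the same for both targets and satisfies
\begin{equation}\label{eqn:graph}
\mathcal{F}_{g,m}(b_{c_1},\ldots,b_{c_m})=\nu^{1-g}\,\kappa_{c_1}\cdots\kappa_{c_m}\,\mathcal{G}_{g,c}(P).
\end{equation}
\end{prop}

\begin{proof}
Expand Theorem \ref{thm:GT}(1) in the basis $\{e_j\}$. Each vertex $v$ receives a label $j$ and contributes $\nu^{1-g(v)}$. By (\ref{eqn:etainv}) and (\ref{eqn:Rinv}), a leg, an extra marking and an edge contribute, respectively,
$$\kappa_{c_a}P_{c_aj}(-\psi),\qquad \psi\big(1-P_{0j}(-\psi)\big),\qquad \frac1\nu\cdot\frac{\delta_{jj'}-\frac1n\sum_iP_{ij}(-\psi)P_{-i,j'}(-\psi')}{\psi+\psi'}.$$
Here $j$ and $j'$ are the labels of the adjacent vertices. To carry out the division, orient the edges of each graph once and for all. If the numerator is $\sum N_{s,t}\psi^s\psi'^t$, then the coefficient of $\psi^s\psi'^t$ in the quotient is $\sum_{p=0}^t(-1)^pN_{s+p+1,t-p}$.

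If $\Gamma$ has $e$ edges, the total power of $\nu$ is $\sum_v(1-g(v))-e=1-g$. After this power and the $\kappa_{c_a}$ are removed, what remains depends on the target only through the $P^k_{ij}$.

The coefficient of a $\psi$-monomial of degree $d$ has degree $d$ at a leg, $d-1$ at an extra marking, and $d+1$ at an edge. The domain of integration has dimension $3g-3+m-e+\sum_vk_v$. So every nonzero term has degree $3g-3+m$. Each extra marking contributes positive degree, and therefore the sum is finite.
\end{proof}

\begin{cor}[Finite Generation Property]\label{cor:finite}
For each target, formula (\ref{eqn:graph}) defines a lift of $\mathcal{F}_{g,m}(b_{c_1},\ldots,b_{c_m})$ to $\F$.
\end{cor}

\begin{proof}
Lift the $P^k_{ij}$ as in Lemma \ref{lem:match}, and the $\kappa_{c_a}$ by (\ref{eqn:kappa}).
\end{proof}

\subsection{Crepant resolution correspondence}

\begin{thm}[Crepant Resolution Correspondence]\label{thm:main}
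Let $n\geq3$, $\rho^n=-1$ and $2g-2+m>0$. For all $c_1,\ldots,c_m\in\{0,\ldots,n-1\}$, the identity
$$\mathcal{F}^{\X}_{g,m}(\phi_{c_1},\ldots,\phi_{c_m})=(-1)^{1-g}\rho^{3g-3+m}\,\Upsilon\left(\mathcal{F}^{Y}_{g,m}(H^{c_1},\ldots,H^{c_m})\right)$$
holds in $\F_\X$.
\end{thm}

\begin{proof}
Compare the factors in (\ref{eqn:graph}). We have $\nu^\X=-\nu^Y$ and $\kappa_i^\X=\Upsilon(\kappa_i^Y)$. Lemma \ref{lem:match} and homogeneity give $\mathcal{G}_{g,c}(P^\X)=\rho^{3g-3+m}\Upsilon(\mathcal{G}_{g,c}(P^Y))$.
\end{proof}

\section{A formal Gaussian integral}\label{sec:gauss}

It remains to prove Proposition \ref{prop:key}.

\subsection{Rules of calculation}
The rules in this subsection are standard (compare \cite[Section 6.2]{ccit2}), and we include their proofs. Let $\mathcal{O}$ be a commutative $\C$-algebra. Consider a power series over $\mathcal{O}$ in finitely many variables $y_k$, of the form
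$$f=\tfrac12y^TMy+f_+,$$
where $M$ is symmetric and invertible over $\mathcal{O}$, and $f_+$ has order at least $3$. Write $\partial_k=\partial/\partial y_k$ and $\partial^k=\sum_l(M^{-1})_{kl}\partial_l$. For $a\in\mathcal{O}[\![y,z]\!]$, define
$$\E(a)=\exp\Big(-\frac z2\sum_k\partial_k\partial^k\Big)a\,\Big|_{y=0},\qquad \langle a\rangle_f=\E\big(ae^{f_+/z}\big).$$
Give each $y_k$ degree $1$ and $z$ degree $2$. Then $\E$ preserves degrees, and all terms of $f_+/z$ have positive degree. Hence $\langle a\rangle_f$ is a well-defined element of $\mathcal{O}[\![z]\!]$, and $\langle1\rangle_f=1+O(z)$.

The definition commutes with homomorphisms of $\mathcal{O}$ and with invertible linear changes of the variables. Also, $\langle1\rangle_{f_1+f_2}=\langle1\rangle_{f_1}\langle1\rangle_{f_2}$ when $f_1$ and $f_2$ involve disjoint sets of variables.

\begin{lem}\label{lem:rules}
The following hold.
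\begin{enumerate}
\item $\langle z\partial_ka+a\,\partial_kf\rangle_f=0$.
\item If $\dd$ is a $\C$-linear derivation of $\mathcal{O}$ with $\dd(\det M)=0$, then $z\dd\langle a\rangle_f=\langle z\,\dd a+a\,\dd f\rangle_f$.
\item In one variable, with $h(y)=e^y-1-y$ and $w\in\C^*$, we have $\langle1\rangle_{wh}=G(z/w)$.
\end{enumerate}
\end{lem}

\begin{proof}
From $[\sum_l\partial_l\partial^l,y_k]=2\partial^k$ we get
\begin{equation}\label{eqn:wick}
\E(y_ka)=-z\E(\partial^ka).
\end{equation}
Multiplying by $M$ gives $\E(z\partial_ka+(My)_ka)=0$. Replace $a$ by $ae^{f_+/z}$ to obtain (1).

Using (\ref{eqn:wick}) twice gives $\E(y_ky_la)=z^2\E(\partial^k\partial^la)-z(M^{-1})_{kl}\E(a)$. We have $\dd(M^{-1})=-M^{-1}(\dd M)M^{-1}$, and $\operatorname{tr}(M^{-1}\dd M)=0$ by hypothesis. Therefore
$$z\,\dd\E(a)-z\E(\dd a)=\frac{z^2}2\sum_{k,l}(\dd M)_{kl}\,\E(\partial^k\partial^la)=\E\big(\tfrac12y^T(\dd M)y\cdot a\big).$$
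Replace $a$ by $ae^{f_+/z}$ to obtain (2).

The series in (3) depends only on $z/w$, which we write as $-1/s$. By Laplace's method, it is the asymptotic expansion, as $s\to+\infty$, of
$$\sqrt{\frac s{2\pi}}\int_{\mathbb{R}}e^{-sh(y)}dy=\sqrt{\frac s{2\pi}}\,e^ss^{-s}\,\Gamma(s).$$
Stirling's series says that this expansion is $G(-1/s)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Take $\mathcal{O}=\C[u]$ and the function (\ref{eqn:phase}),
$$f=\sum_{i=0}^{n-1}(u-\chi_i)h(y_i)-nu\,h(\bar y).$$

\subsubsection{Polynomiality}
The Hessian is $M_{ik}=(u-\chi_i)\delta_{ik}-u/n$, a rank one perturbation of a diagonal matrix. With $p(u)=\prod_i(u-\chi_i)=u^n-1$, we get
$$\det M=p(u)-\frac unp'(u)=-1.$$
So $M$ is invertible over $\C[u]$, and we may define
$$\Phi(u,z)=\langle1\rangle_f\in1+z\,\C[u][\![z]\!].$$

\subsubsection{Special values}
We have
$$f\big|_{u=\chi_j}=-n\chi_jh(\bar y)+\sum_{i\neq j}(\chi_j-\chi_i)h(y_i),\qquad f\big|_{u=0}=\sum_i(-\chi_i)h(y_i).$$
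In each sum, the $n$ arguments of $h$ form a system of linear coordinates. So $\Phi$ splits into $n$ factors, and Lemma \ref{lem:rules}(3) gives (\ref{eqn:keyvalues}).

\subsubsection{The differential equation}
Put $W_i=(u-\chi_i)e^{y_i}$ and $W=ue^{\bar y}$. Since $\sum_i\chi_i=0$,
$$f=\sum_i(W_i+\chi_iy_i)-nW,\qquad \partial_kf=W_k+\chi_k-W.$$
The polynomials $v_i=up(u)/\big(n(u-\chi_i)\big)$ satisfy $(u-\chi_i)v_i=\dd u$ and $\sum_iv_i=u^n$. Consequently $\sum_i\chi_iv_i=u^{n+1}-n\,\dd u=u$. For the derivation $V=\dd-\sum_iv_i\partial_i$, these three identities give
$$VW_i=0,\qquad VW=-\frac Wn,\qquad Vf=W-u.$$
Parts (1) and (2) of Lemma \ref{lem:rules} show that $z\dd\langle a\rangle_f=\langle zVa+aVf\rangle_f$. In other words,
\begin{equation}\label{eqn:theta}
\theta\langle a\rangle_f=\langle zVa+Wa\rangle_f.
\end{equation}

First take $a=W^k$. Then (\ref{eqn:theta}) reads $(\theta+kz/n)\langle W^k\rangle_f=\langle W^{k+1}\rangle_f$, so
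$$\langle W^n\rangle_f=\prod_{k=0}^{n-1}\Big(\theta+\frac{kz}n\Big)\Phi.$$
Next take $a=W_0\cdots W_{k-1}$, for which $Va=\partial_ka=0$. Then (\ref{eqn:theta}) and Lemma \ref{lem:rules}(1) give $\theta\langle a\rangle_f=\langle Wa\rangle_f=\langle(W_k+\chi_k)a\rangle_f$, so
$$\langle W_0\cdots W_{n-1}\rangle_f=\prod_{k=0}^{n-1}(\theta-\chi_k)\Phi=(\theta^n-1)\Phi.$$
Equation (\ref{eqn:keyODE}) now follows from the identity $u^nW_0\cdots W_{n-1}=(u^n-1)W^n$. This proves Proposition \ref{prop:key}, and with it the Main Theorem. \qed

\end{document}
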